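\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{separable}{Separable Image Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\EP}{\mathsf{EP}}
\newcommand{\LU}{\mathsf{LU}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\cube}[1]{[#1]^{\omega}}
\newcommand{\mc}{\mathcal}

\title{Well-Ordered Additivity for the Ramsey Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study ordinal-valued functions on $\cube{\omega}$ under the hypothesis that every set of reals is Ramsey. Over $\ZF$, with no choice or uniformization, this hypothesis implies that every well-ordered family of dense open subsets of $\mc{P}(\omega)/\mathrm{fin}$ has dense intersection. Consequently, every function from $\cube{\omega}$ to the ordinals is continuous, with countable range, on the infinite subsets of some infinite set. This answers a question from Miller's problem list.

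It also follows that the Ramsey null sets are closed under well-ordered unions. Thus the principle $\EP$ of Henle, Mathias and Woodin is a consequence of $\omega\to(\omega)^\omega$. We prove the corresponding distributivity theorems for block sequences and for infinite partitions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is the interaction between the Ramsey property and the ordinals in the absence of the Axiom of Choice. Write $\cube{X}$ for the set of infinite subsets of $X$. A set $\mc{A}\subseteq\cube{\omega}$ is \emph{Ramsey} if there is an $H\in\cube{\omega}$ such that $\cube{H}$ is contained in $\mc{A}$ or disjoint from it. It is \emph{completely Ramsey} if such an $H$ can be found inside any infinite set and after fixing any finite initial segment. In $\ZFC$, a function which is measurable with respect to these sets has a small image once its domain is suitably restricted.

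\begin{separable}[Louveau and Simpson \cite{ls}]
Let $f$ map $\cube{\omega}$ into a metric space, and suppose that the preimage of every open set is completely Ramsey. Then there is an $H\in\cube{\omega}$ such that the image of $\cube{H}$ is separable.
\end{separable}

Let $\RP$ be the statement that every subset of $\cube{\omega}$ is Ramsey, that is, $\omega\to(\omega)^\omega$. It contradicts the Axiom of Choice, but it holds in Solovay's model and follows from $\AD_{\mathbb{R}}$ \cite{happy, prikry}. Under $\RP$ every function satisfies the measurability hypothesis above. The conclusion cannot hold for all of them, as the identity map into $\cube{\omega}$ with the discrete metric shows. The natural case to consider is that of a well-ordered target, and the following question appears in Miller's problem list \cite{miller}.

\begin{quote}
If every set is Ramsey and $f:\cube{\omega}\to\Ord$, must there be an $H\in\cube{\omega}$ such that the image of $\cube{H}$ under $f$ is countable?
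\end{quote}

For category, the analogous problem has a classical solution. In $\ZF+\DC$, if every set of reals has the Baire property, then the Kuratowski--Ulam theorem shows that a well-ordered union of meager sets is meager. The Ramsey null sets satisfy no Fubini theorem, so this argument does not apply to them.

The closest earlier work is that of Henle, Mathias and Woodin \cite{hmw}. They proved from $\RP$ that forcing with $\mc{P}(\omega)/\mathrm{fin}$ adds no new well-ordered sequences of elements of the ground model. To show that this forcing also preserves strong partition cardinals, they used two further hypotheses: a uniformization principle $\LU$, and a principle $\EP$ which says that well-ordered unions of Ramsey null sets are Ramsey null. They verified both under $\AD+V=L(\mathbb{R})$. Dobrinen and Hathaway \cite{dh} extended this work to many other forcings, with applications under $\AD_{\mathbb{R}}$ and under $\AD^++V=L(\mc{P}(\mathbb{R}))$.

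For functions into a Polish space, a fusion argument using dependent choice gives continuity on some $\cube{H}$ from $\RP$ (see \cite{st, hlz}). That argument handles only countably many sets. We know of no earlier proof of $\EP$, or of a positive answer to the question above, from $\RP$ alone or from $\RP+\DC$. Here we prove both in $\ZF+\RP$.

\subsection{Distributivity}

Call $\mc{D}\subseteq\cube{\omega}$ \emph{open} if it contains every infinite set which is almost contained in one of its members, and \emph{dense} if every infinite set has a subset in $\mc{D}$. Our main result is the following.

\begin{thm}[$\ZF+\RP$]\label{thm:main}
If $\kappa$ is any ordinal and $\langle \mc{D}_\alpha:\alpha<\kappa\rangle$ is a sequence of dense open subsets of $\cube{\omega}$, then $\bigcap_{\alpha<\kappa}\mc{D}_\alpha$ is dense.
\end{thm}

In $\ZFC$, the least $\kappa$ for which this conclusion fails is the cardinal $\mathfrak{h}$ of Balcar, Pelant and Simon \cite{bps}. So the theorem says that under $\RP$ there is no such cardinal. Some restriction on the index set is necessary: the dense open sets $\{X: A\text{ does not split }X\}$, for $A\subseteq\omega$, have empty intersection.

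Theorem \ref{thm:main} implies the theorem of Henle, Mathias and Woodin on well-ordered sequences. With choice, a forcing is distributive exactly when it adds no such sequences. However, Karagila and Schilhan \cite{ks} showed that in $\ZF+\DC$ distributivity can be strictly stronger, so that theorem does not yield ours by a general argument.

The proof occupies Sections \ref{sec:rank} and \ref{sec:codes}. A counterexample provides an ordinal rank on $\cube{\omega}$ which can always be raised by passing to a subset. Inside any infinite set, we find three kinds of finite blocks which the rank can tell apart even after the blocks have been concatenated and their boundaries forgotten. One kind serves as a separator and the other two as binary digits. It follows that every infinite set has subsets which spell out prescribed binary sequences, up to a shift. This contradicts $\RP$.

\subsection{Consequences}

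In Section \ref{sec:cons} we answer the question from Miller's list in a strong form. The ordinals are given the discrete topology.

\begin{thm}[$\ZF+\RP$]\label{thm:image}
For every $X\in\cube{\omega}$ and every $f:\cube{X}\to\Ord$, there is an $H\in\cube{X}$ such that $f\restriction\cube{H}$ is continuous and has countable range.
\end{thm}

\begin{thm}[$\ZF+\RP$]\label{thm:null}
The union of a well-ordered family of Ramsey null sets is Ramsey null. That is, $\EP$ holds.
\end{thm}

In Section \ref{sec:other} we transfer Theorem \ref{thm:main} to Milliken's space of block sequences and to the Carlson--Simpson space of infinite partitions. Section \ref{sec:open} collects some questions.

\section{Notation}
\label{sec:notation}

We work in $\ZF$ throughout. Whenever we make infinitely many choices, we are choosing ordinals or finite sets of natural numbers, and we take the least suitable one in a fixed well-ordering.

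If an infinite subset of $\omega$ is denoted by a capital letter, then the corresponding lowercase letter lists its elements in increasing order, so $Z=\{z_0<z_1<\cdots\}$. We write $Y\subseteq^*X$ if $Y\setminus X$ is finite, and $Y=^*X$ if $X\mathbin{\triangle}Y$ is finite. For nonempty sets $s,t\subseteq\omega$, we write $s<t$ if every element of $s$ is less than every element of $t$. For finite $s$ and infinite $X$, let
\[
[s,X]=\{s\cup Y: Y\in\cube{X}\text{ and } n<\min Y\text{ for all }n\in s\}.
\]
A set $\mc{N}\subseteq\cube{\omega}$ is \emph{Ramsey null} if for all $s$ and $X$ there is an $H\in\cube{X}$ with $[s,H]\cap\mc{N}=\emptyset$. The words ``open'' and ``dense'' always have the meaning given in the introduction. Continuity refers to the usual topology on $\cube{\omega}$.

A \emph{block sequence} is a sequence $P=\langle P_n:n\in\omega\rangle$ of nonempty finite subsets of $\omega$ with $P_0<P_1<\cdots$. For $A\in\cube{\omega}$ we put $P_A=\bigcup_{n\in A}P_n$. In particular, $P_\omega$ is the union of all the blocks. We say that $P$ is \emph{in} $X$ if $P_\omega\subseteq X$.

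The increasing enumeration of $X$ identifies $\cube{\omega}$ with $\cube{X}$. Hence $\RP$ implies that every coloring of $\cube{X}$ with finitely many colors is constant on $\cube{H}$ for some $H\in\cube{X}$. We will use the following consequence twice. The idea of comparing two ordinals which can be interchanged by passing to a subset comes from \cite{hmw}.

\begin{lem}[$\RP$]\label{lem:swap}
Let $\rho_0,\rho_1:\cube{X}\to\Ord$ satisfy $\rho_i(Z\setminus\{z_0\})=\rho_{1-i}(Z)$ for all $Z\in\cube{X}$ and $i<2$. Then there is an $H\in\cube{X}$ such that $\rho_0$ and $\rho_1$ agree on $\cube{H}$.
\end{lem}

\begin{proof}
Color $Z$ according to whether $\rho_0(Z)$ is less than, equal to, or greater than $\rho_1(Z)$, and let $H$ be homogeneous. Since $H$ and $H\setminus\{h_0\}$ have the same color, that color is equality.
\end{proof}

\section{A minimal counterexample}
\label{sec:rank}

In this section and the next, we assume $\RP$ and suppose that Theorem \ref{thm:main} fails. Let $\kappa$ be the least ordinal for which it fails. Since the intersection of two dense open sets is dense and open, $\kappa$ is a nonzero limit ordinal.

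\subsection{The rank function}

\begin{prop}\label{prop:rank}
There is a function $g:\cube{\omega}\to\kappa$ with the following properties.
\begin{enumerate}
\item[(R1)] If $Y\subseteq^*X$, then $g(Y)\geq g(X)$.
\item[(R2)] For every $X\in\cube{\omega}$ and $\alpha<\kappa$, there is a $Y\in\cube{X}$ with $g(Y)>\alpha$.
\item[(R3)] If $x_0<y_0<x_1<y_1<\cdots$, then $g(X)=g(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix dense open sets $\langle\mc{D}_\alpha:\alpha<\kappa\rangle$ and an infinite set $W$ which has no subset in their intersection. For $Y\in\cube{W}$, let $g_0(Y)$ be the least $\alpha$ such that $Y\notin\mc{D}_\alpha$. On $\cube{W}$, the function $g_0$ satisfies (R1) because each $\mc{D}_\alpha$ is open. It satisfies (R2) because $\bigcap_{\beta\leq\alpha}\mc{D}_\beta$ is dense for each $\alpha<\kappa$, by the minimality of $\kappa$.

By (R1), $g_0$ is invariant under $=^*$. So Lemma \ref{lem:swap} applies to the functions $\rho_i(Z)=g_0(\{z_{2n+i}:n\in\omega\})$. Let $H\in\cube{W}$ be the resulting set, and put $g(X)=g_0(\{h_n:n\in X\})$. Properties (R1) and (R2) pass to $g$. If $X$ and $Y$ are as in (R3), then $g(X)=\rho_0(Z)$ and $g(Y)=\rho_1(Z)$ for $Z=\{h_n:n\in X\cup Y\}$, so these are equal.
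\end{proof}

Fix such a $g$. We call $g(X)$ the \emph{rank} of $X$. By (R1), finite changes do not affect the rank.

\begin{defn}
Let $\varphi:\omega\to\omega$. A set $Y\in\cube{\omega}$ is \emph{$\varphi$-sparse} if $y_{n+1}>\varphi(y_n)$ for all but finitely many $n$. Let
\[
R(\varphi)=\{g(Y):Y\text{ is $\varphi$-sparse}\}.
\]
An infinite set $E$ \emph{omits} an ordinal $\gamma$ if no infinite subset of $E$ has rank $\gamma$.
\end{defn}

Every infinite set has a $\varphi$-sparse subset, and every infinite subset of a $\varphi$-sparse set is $\varphi$-sparse. In particular, a $\varphi$-sparse set omits every ordinal outside $R(\varphi)$. The next lemma says that sparseness alone is enough to omit many ordinals.

\begin{lem}\label{lem:thin}
For every unbounded $T\subseteq\kappa$, there is a $\varphi$ such that $T\setminus R(\varphi)$ is unbounded in $\kappa$.
\end{lem}

\begin{proof}
The order type of $T$ is a limit ordinal. Let $T_0$ and $T_1$ consist of the elements of $T$ in even and in odd positions, respectively. Both sets are unbounded. By $\RP$, there is an $X$ such that either all or none of its infinite subsets have rank in $T_0$. In either case, there is an $i<2$ such that no infinite subset of $X$ has rank in $T_i$.

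Let $\varphi(n)$ be the least element of $X$ greater than $n$, and let $Y$ be $\varphi$-sparse. After removing finitely many elements from $Y$, we have $y_n<\varphi(y_n)<y_{n+1}$ for all $n$. By (R3), $Y$ has the same rank as $\{\varphi(y_n):n\in\omega\}$, which is a subset of $X$. Therefore $R(\varphi)\cap T_i=\emptyset$.
\end{proof}

\subsection{Stable block sequences}

By (R2), removing points from a set can raise its rank arbitrarily. We show next that the points can be grouped so that removing whole groups has no effect.

\begin{defn}
A block sequence $P$ is \emph{stable with value $\alpha$} if $g(P_A)=\alpha$ for every $A\in\cube{\omega}$.
\end{defn}

The second claim in the following proof is a version of the familiar argument with alternating intervals that is used for filters, as in Mathias \cite{rare} and Talagrand \cite{talagrand}.

\begin{prop}\label{prop:stable}
For every $X\in\cube{\omega}$, there is a stable block sequence in $X$.
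\end{prop}

\begin{proof}
Suppose there is no stable block sequence in $X$.

\begin{claim}
For every block sequence $P$ in $X$ and every $\alpha<\kappa$, there is an $A\in\cube{\omega}$ with $g(P_A)>\alpha$.
\end{claim}

Fix $P$. The sets $\mc{E}_\alpha=\{A\in\cube{\omega}:g(P_A)>\alpha\}$ are open by (R1). We show by induction on $\alpha<\kappa$ that they are dense. Let $A\in\cube{\omega}$. By the induction hypothesis and the minimality of $\kappa$, there is an $A'\in\cube{A}$ in $\bigcap_{\beta<\alpha}\mc{E}_\beta$, so $g(P_{A'})\geq\alpha$. The subsequence of $P$ indexed by $A'$ is not stable, so there is an $A''\in\cube{A'}$ with $g(P_{A''})\neq g(P_{A'})$. By (R1), $g(P_{A''})>\alpha$. This proves the claim.

\begin{claim}
For every $\alpha<\kappa$, there is a $W\in\cube{X}$ such that $g(Y)>\alpha$ whenever $Y\in\cube{X}$ is disjoint from infinitely many of the intervals $[w_n,w_{n+1})$.
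\end{claim}

For $Z\in\cube{X}$, define the infinite set
\[
L(Z)=X\cap\bigcup_{n\in\omega}[z_{2n},z_{2n+1}).
\]
By $\RP$, fix $W\in\cube{X}$ such that $g(L(Z))>\alpha$ holds for all $Z\in\cube{W}$ or for none. Let $P_n=X\cap[w_{2n},w_{2n+1})$. Each set $P_A$ has the form $L(Z)$ with $Z\in\cube{W}$, namely for $Z=\{w_{2n},w_{2n+1}:n\in A\}$. By the first claim, it follows that $g(L(Z))>\alpha$ for all $Z\in\cube{W}$.

Now suppose $Y\in\cube{X}$ is disjoint from $[w_{n_k},w_{n_k+1})$ for every $k$, where we may assume $n_k+1<n_{k+1}$. Let
\[
Z=\{w_{n_0+1}<w_{n_1}<w_{n_1+1}<w_{n_2}<\cdots\}.
\]
Then $Y\subseteq^*L(Z)$, so $g(Y)>\alpha$ by (R1). This proves the second claim.

To finish, for $Z\in\cube{X}$ and $i<2$ let
\[
\rho_i(Z)=\min\{g(Y):Y\in\cube{X}\text{ and }Y\cap(z_{2n+i},z_{2n+i+1})=\emptyset\text{ for infinitely many }n\}.
\]
The set on the right is nonempty because it contains $g(Z)$. Removing $z_0$ interchanges $\rho_0$ and $\rho_1$. By Lemma \ref{lem:swap}, there is an $H\in\cube{X}$ such that they agree on $\cube{H}$.

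Let $\alpha=g(H)$, and take $W$ from the second claim. Define $Z\in\cube{H}$ recursively so that, for every $n$,
\begin{itemize}
\item $z_{2n+1}$ is the next element of $H$ after $z_{2n}$, and
\item $(z_{2n+1},z_{2n+2})$ contains one of the intervals $[w_m,w_{m+1})$.
\end{itemize}
The first condition gives $\rho_0(Z)\leq g(H)=\alpha$. The second gives $\rho_1(Z)>\alpha$, a contradiction.
\end{proof}

\section{Coding with stable blocks}
\label{sec:codes}

\subsection{Codes and their uniqueness}

In this section, a \emph{message} is a sequence $u\in2^\omega$ which takes both values infinitely often. Suppose $I$ is a block sequence and $u$ is a message. We call the blocks $I_{2m}$ \emph{separators} and the blocks $I_{2m+1}$ \emph{digits}. The digit $I_{2m+1}$ is a \emph{$0$-digit} or a \emph{$1$-digit} according to the value of $u(m)$.

\begin{defn}\label{defn:code}
Let $\tau=(a,b_0,b_1)\in\kappa^3$ and let $u$ be a message. A \emph{$\tau$-code for $u$} is a block sequence $I$ satisfying the following conditions.
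\begin{enumerate}
\item[(C1)] Any union of infinitely many separators has rank $a$. For $i<2$, any union of infinitely many $i$-digits has rank $b_i$.
\item[(C2)] The union of all the digits omits $a$.
\item[(C3)] The union of all the separators omits $b_0$.
\item[(C4)] The union of all the separators and all the $0$-digits omits $b_1$.
\end{enumerate}
We say that the set $Z=I_\omega$ \emph{carries} this code.
\end{defn}

The conditions are not symmetric in the two digits: we allow the union of the $1$-digits to have subsets of rank $b_0$. Even so, $Z$ and $\tau$ determine the message up to a shift.

\begin{lem}\label{lem:unique}
Suppose $Z$ carries a $\tau$-code $I$ for $u$ and a $\tau$-code $J$ for $v$. Then there is an integer $k$ such that $u(m)=v(m+k)$ for all sufficiently large $m$.
\end{lem}

\begin{proof}
We first show that the blocks of the two codes overlap in the expected way.

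\begin{claim}
With finitely many exceptions, each separator of $I$ meets a separator of $J$, each digit of $I$ meets a digit of $J$, and each $1$-digit of $I$ meets a $1$-digit of $J$. The same holds with $I$ and $J$ interchanged.
\end{claim}

If infinitely many separators of $I$ meet no separator of $J$, then their union has rank $a$ and lies within the digits of $J$. This contradicts (C2). If infinitely many digits of $I$ meet no digit of $J$, then for some $i<2$ infinitely many of them are $i$-digits. Their union has rank $b_i$ and lies within the separators of $J$, contradicting (C3) or (C4). If infinitely many $1$-digits of $I$ meet no $1$-digit of $J$, then their union has rank $b_1$ and lies within the separators and $0$-digits of $J$, contradicting (C4). The claim follows by symmetry.

Thus for large $n$, the block $I_n$ meets some $J_j$ with $j\equiv n\pmod 2$. For large $n$, this $j$ is unique. Indeed, suppose $I_n$ meets $J_j$ and $J_{j'}$, where $j<j'$ both have the parity of $n$. Since $I_n$ is an interval of $Z$, we have $J_{j+1}\subseteq I_n$. Hence $J_{j+1}$ meets no block of $I$ whose index has the parity of $j+1$. By the claim, this can happen for only finitely many $j$, and hence for only finitely many $n$.

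Write $\pi(n)$ for this unique $j$. In the same way, for large $j$ there is a unique $\sigma(j)$ with the parity of $j$ such that $J_j$ meets $I_{\sigma(j)}$. Both $\pi$ and $\sigma$ tend to infinity, and by uniqueness $\sigma(\pi(n))=n$ and $\pi(\sigma(j))=j$ for large $n$ and $j$. Also, $\pi$ is nondecreasing, since the blocks of both codes are listed in increasing order. So $\pi$ maps a final segment of $\omega$ in a strictly increasing way onto a cofinite set. As $\pi$ preserves parity, there is an integer $k$ such that $\pi(n)=n+2k$ for all large $n$.

For large $m$, the only digit of $J$ which meets $I_{2m+1}$ is therefore $J_{2(m+k)+1}$, and the only digit of $I$ which meets $J_{2(m+k)+1}$ is $I_{2m+1}$. By the claim, one of these is a $1$-digit if and only if the other is.
\end{proof}

On the other hand, by discarding blocks we can change the message without changing $\tau$.

\begin{lem}\label{lem:rewrite}
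If $Z$ carries a $\tau$-code for some message, then for every message $v$, some infinite subset of $Z$ carries a $\tau$-code for $v$.
\end{lem}

\begin{proof}
Let $I$ be a $\tau$-code for $u$ with $I_\omega=Z$. Choose $m_0<m_1<\cdots$ with $u(m_j)=v(j)$ for all $j$. Put $J_{2j}=I_{2m_j}$ and $J_{2j+1}=I_{2m_j+1}$. Every separator of $J$ is a separator of $I$, and every $i$-digit of $J$ is an $i$-digit of $I$. So $J$ inherits (C1)--(C4).
\end{proof}

\subsection{Existence of codes}

The difficulty in building a code is that the separators must have lower rank than the digits, and yet must omit the ranks of the digits. If we fix the digits first, then thinning the separators may raise their rank too far. We therefore prepare for digits of arbitrarily high rank before choosing the separators.

\begin{prop}\label{prop:exist}
For every $H\in\cube{\omega}$, there are $\tau\in\kappa^3$ and $Z\in\cube{H}$ such that $Z$ carries a $\tau$-code for some message.
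\end{prop}

\begin{proof}
Let $S$ be the set of values of stable block sequences in $H$. By (R2), Proposition \ref{prop:stable} and (R1), $S$ is unbounded in $\kappa$. By Lemma \ref{lem:thin}, fix $\varphi_1$ such that $S\setminus R(\varphi_1)$ is unbounded.

Call a pair $(Q^0,Q^1)$ of stable block sequences in $H$ \emph{suitable} if
\begin{itemize}
\item the value of $Q^1$ is not in $R(\varphi_1)$, and
\item $Q^0_\omega$ is a $\varphi_1$-sparse subset of $Q^1_\omega$.
\end{itemize}
For each $\xi<\kappa$, there is a suitable pair in which $Q^1$ has value greater than $\xi$. To see this, take $Q^1$ with value in $S\setminus R(\varphi_1)$ and above $\xi$, and apply Proposition \ref{prop:stable} to a $\varphi_1$-sparse subset of $Q^1_\omega$. Let $t(\xi)$ be the least value of $Q^0$ among all suitable pairs in which $Q^1$ has value greater than $\xi$.

The function $t$ is nondecreasing, and $t(\xi)>\xi$ by (R1). In particular, its range is unbounded. By Lemma \ref{lem:thin} again, fix $\varphi_0$ such that $\operatorname{ran}(t)\setminus R(\varphi_0)$ is unbounded.

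We can now choose the three kinds of blocks. By Proposition \ref{prop:stable}, there is a stable block sequence $P$ in $H$ such that $P_\omega$ is both $\varphi_0$-sparse and $\varphi_1$-sparse. Let $a$ be its value. Choose $\xi$ such that $t(\xi)\notin R(\varphi_0)$ and $t(\xi)>t(a)$. Since $t$ is nondecreasing, $\xi>a$. Fix a suitable pair $(Q^0,Q^1)$ witnessing the value of $t(\xi)$, and let $b_i$ be the value of $Q^i$. Then
\[
b_0=t(\xi)\notin R(\varphi_0),\qquad b_1\notin R(\varphi_1),\qquad b_1>\xi>a.
\]

Let $u=0101\cdots$. Recursively choose $I_0<I_1<\cdots$ so that $I_{2m}$ is a block of $P$, $I_{2m+1}$ is a block of $Q^{u(m)}$, and
\[
\min I_{n+1}>\varphi_1(\max I_n)\quad\text{for all }n.
\]
We check that $I$ is an $(a,b_0,b_1)$-code for $u$. Condition (C1) holds because $P$, $Q^0$ and $Q^1$ are stable.

All the digits are contained in $Q^1_\omega$. By (R1), every infinite subset of their union has rank at least $b_1>a$. This gives (C2).

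The union of the separators is contained in $P_\omega$, so it is $\varphi_0$-sparse. Since $b_0\notin R(\varphi_0)$, we have (C3).

For (C4), it suffices to show that the union $U$ of the separators and the $0$-digits is $\varphi_1$-sparse. Let $y<y'$ be consecutive elements of $U$. If they lie in different blocks, then $y=\max I_n$ for some $n$, and $y'\geq\min I_{n+1}>\varphi_1(y)$. If they lie in the same block, then they are consecutive elements of $P_\omega$ or of $Q^0_\omega$. Both of these sets are $\varphi_1$-sparse, so $y'>\varphi_1(y)$ with only finitely many exceptions.
\end{proof}

\subsection{A set which is not Ramsey}

A set may carry codes for many different triples $\tau$, and these codes need not agree with one another. We resolve this by always reading the least triple.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We continue to assume that the theorem fails. Well-order $\kappa^3$ lexicographically. If $Z$ carries a code, let $\tau_Z$ be the least $\tau$ such that $Z$ carries a $\tau$-code for some message. Let $\mc{A}$ be the set of all $Z$ such that $\tau_Z$ is defined and $Z$ carries a $\tau_Z$-code for $0101\cdots$.

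Fix any $H\in\cube{\omega}$. By Proposition \ref{prop:exist}, there is a least $\tau$ such that some infinite subset of $H$ carries a $\tau$-code. By Lemma \ref{lem:rewrite}, there are $Z',Z''\in\cube{H}$ which carry $\tau$-codes for $0101\cdots$ and $001001\cdots$, respectively. By the minimality of $\tau$, we have $\tau_{Z'}=\tau_{Z''}=\tau$. Therefore $Z'\in\mc{A}$. The two messages have no common tail, so $Z''\notin\mc{A}$ by Lemma \ref{lem:unique}.

Since $H$ was arbitrary, $\mc{A}$ is not Ramsey. This contradicts $\RP$.
\end{proof}

\section{Ordinal-valued functions and Ramsey null sets}
\label{sec:cons}

\subsection{Countable images and continuity}

We first obtain a countable image.

\begin{prop}[$\RP$]\label{prop:countable}
For every $X\in\cube{\omega}$ and $f:\cube{X}\to\Ord$, there is an $H\in\cube{X}$ such that the image of $\cube{H}$ is countable.
\end{prop}

\begin{proof}
We may assume $X=\omega$. Let $\lambda$ be an ordinal containing the range of $f$. For $Y\in\cube{\omega}$, let
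\[
F(Y)=\{f(Y\mathbin{\triangle}s):s\subseteq\omega\text{ is finite}\}.
\]
This is a countable set which contains $f(Y)$ and depends only on the $=^*$-class of $Y$. For $\alpha<\lambda$, let $\mc{D}_\alpha$ be the set of all $B$ such that $\alpha\in F(Y)$ holds for all infinite $Y\subseteq^*B$ or for none. Each $\mc{D}_\alpha$ is open, and it is dense by $\RP$ and the invariance of $F$.

By Theorem \ref{thm:main}, there is an $H\in\bigcap_{\alpha<\lambda}\mc{D}_\alpha$. For every $Y\in\cube{H}$ we have $F(Y)=F(H)$, and hence $f(Y)\in F(H)$.
\end{proof}

The next lemma is the usual fusion argument, with Theorem \ref{thm:main} in place of dependent choice.

\begin{lem}[$\RP$]\label{lem:fusion}
Let $\langle\mc{A}_n:n\in\omega\rangle$ be a sequence of subsets of $\cube{\omega}$, and let $X\in\cube{\omega}$. There is an $H\in\cube{X}$ such that for every nonempty finite $s\subseteq H$ and every $n\leq\max s$, the set $[s,H]$ is contained in $\mc{A}_n$ or disjoint from it.
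\end{lem}

\begin{proof}
For finite $s$ and $n\in\omega$, let $\mc{D}_{s,n}$ be the set of all $B$ for which there is a $k$ such that $[s,B\setminus k]$ is contained in $\mc{A}_n$ or disjoint from it. These sets are open, and they are dense by $\RP$. By Theorem \ref{thm:main}, some $B\in\cube{X}$ belongs to all of them. Let $k(s,n)$ be the least witness that $B\in\mc{D}_{s,n}$.

Choose $h_0<h_1<\cdots$ in $B$ so that $h_{j+1}\geq k(s,n)$ for all $s\subseteq\{h_0,\dots,h_j\}$ and $n\leq h_j$. If $s\subseteq H$ is finite and nonempty and $n\leq\max s$, then $[s,H]\subseteq[s,B\setminus k(s,n)]$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
By Proposition \ref{prop:countable}, we may shrink $X$ so that the range of $f$ is $\{\alpha_n:n\in\omega\}$. Apply Lemma \ref{lem:fusion} to the sets $\mc{A}_n=f^{-1}(\alpha_n)$ to get $H\in\cube{X}$. Let $Y\in\cube{H}$, and fix $n$ with $f(Y)=\alpha_n$. If $s$ is a nonempty finite initial segment of $Y$ with $\max s\geq n$, then $Y\in[s,H]\cap\mc{A}_n$. So $[s,H]\subseteq\mc{A}_n$, and $f\restriction\cube{H}$ is constant on a neighborhood of $Y$.
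\end{proof}

\subsection{Well-ordered unions}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Let $\mc{N}=\bigcup_{\alpha<\lambda}\mc{N}_\alpha$, where each $\mc{N}_\alpha$ is Ramsey null. Fix a finite $s$ and an infinite $X$, where we may assume that $\min X$ exceeds every element of $s$. By $\RP$, there is an $X'\in\cube{X}$ such that $[s,X']$ is contained in $\mc{N}$ or disjoint from it. We must rule out the first alternative.

Suppose $[s,X']\subseteq\mc{N}$. For $Y\in\cube{X'}$, let $f(Y)$ be the least $\alpha$ with $s\cup Y\in\mc{N}_\alpha$. By Theorem \ref{thm:image}, $f$ is continuous on $\cube{H}$ for some $H\in\cube{X'}$. Continuity at the point $H$ gives a finite initial segment $t$ of $H$ such that $f$ has a constant value $\alpha$ on $[t,H]$. Then $[s\cup t,H]\subseteq\mc{N}_\alpha$, so $\mc{N}_\alpha$ is not Ramsey null, a contradiction.
\end{proof}

We can now remove a hypothesis from the preservation theorem of \cite{hmw}. That theorem (see also \cite[Theorem 1.2]{dh}) is the following statement with $\EP$ as an additional assumption. We refer to those papers for the uniformization principle $\LU$.

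\begin{cor}[$\ZF+\RP+\LU$]\label{cor:hmw}
Suppose that $0<\lambda=\omega\cdot\lambda\leq\kappa$, that $2\leq\mu<\kappa$, that $\kappa\to(\kappa)^\lambda_\mu$, and that there is a surjection from $\cube{\omega}$ onto $[\kappa]^\kappa$. Then $\kappa\to(\kappa)^\lambda_\mu$ holds in the generic extension by $(\cube{\omega},\subseteq^*)$.
\end{cor}

\begin{proof}
$\EP$ holds by Theorem \ref{thm:null}.
\end{proof}

For $\varphi,\psi\in\omega^\omega$, write $\varphi\leq^*\psi$ if $\varphi(n)\leq\psi(n)$ for all but finitely many $n$. A family $F\subseteq\omega^\omega$ is \emph{dominating} if every $\varphi$ is $\leq^*$ some member of $F$.

\begin{cor}[$\RP$]
If $\bigcup_{\alpha<\lambda}F_\alpha$ is dominating, then some $F_\alpha$ is dominating.
\end{cor}

\begin{proof}
Let $\nu_X(n)$ be the second element of $X$ above $n$. If $Y\subseteq^*X$, then $\nu_X\leq^*\nu_Y$. If $\varphi$ is nondecreasing and $Y$ is $\varphi$-sparse, then $\varphi\leq^*\nu_Y$. So if no $F_\alpha$ is dominating, the sets
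\[
\mc{D}_\alpha=\{X:\nu_X\not\leq^*\psi\text{ for all }\psi\in F_\alpha\}
\]
are dense and open. For any $X$ in their intersection, $\nu_X$ witnesses that the union is not dominating.
\end{proof}

\section{Block sequences and partitions}
\label{sec:other}

Let $\mc{M}$ be the set of block sequences, which is the space studied by Milliken \cite{milliken}. Let $\mc{C}$ be the set of all sequences $p=\langle p_n:n\in\omega\rangle$ of pairwise disjoint nonempty subsets of $\omega$ with $\min p_0<\min p_1<\cdots$. This is a copy of the Carlson--Simpson space of infinite partitions \cite{cs}. The partition corresponding to $p$ has one further block, which consists of a new least point together with all numbers lying in no $p_n$.

In either space, write $q\leq p$ if every term of $q$ is a union of terms of $p$. Write $q\leq^*p$ if this holds for all but finitely many terms of $q$. A set is \emph{open} if it is closed downward under $\leq^*$, and \emph{dense} if it has a member $q\leq p$ for every $p$. For each $p$, the map
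\[
q\mapsto\Big\langle\bigcup_{m\in q_n}p_m:n\in\omega\Big\rangle
\]
identifies the whole space with $\{r:r\leq p\}$. It preserves both orders and commutes with taking subsequences.

\begin{thm}[$\ZF$]\label{thm:other}
Let $\mc{R}$ be $\mc{M}$ or $\mc{C}$. Suppose that for every $\mc{A}\subseteq\mc{R}$ there is a $p$ such that $\{q:q\leq p\}$ is contained in $\mc{A}$ or disjoint from it. Then every well-ordered family of dense open subsets of $\mc{R}$ has dense intersection.
\end{thm}

\begin{proof}
The hypothesis implies $\RP$. Indeed, given a coloring of $\cube{\omega}$, give $p$ the color of $\{\min p_n:n\in\omega\}$. Every infinite subset of this set arises in the same way from a subsequence of $p$.

Suppose the conclusion fails, and let $\kappa$ be the least length of a counterexample. The proofs of Lemma \ref{lem:swap} and Proposition \ref{prop:rank} apply to $\mc{R}$, with deletion of the first term in place of deletion of the least element, and with the map above in place of the increasing enumeration. They give a function $g:\mc{R}\to\kappa$ such that
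\begin{enumerate}
\item $g(q)\geq g(p)$ whenever $q\leq^*p$,
\item $g$ is unbounded in $\kappa$ on $\{q:q\leq p\}$ for every $p$, and
\item $g(\langle p_{2n}:n\in\omega\rangle)=g(\langle p_{2n+1}:n\in\omega\rangle)$ for every $p$.
\end{enumerate}
For $Z\in\cube{\omega}$, let $\widehat{Z}=\langle\{2z_n+1\}:n\in\omega\rangle$, and put $\mc{D}_\alpha=\{Z:g(\widehat{Z})>\alpha\}$ for $\alpha<\kappa$. These sets are open by (1), and their intersection is empty. We show that they are dense, which contradicts Theorem \ref{thm:main}.

Fix $\alpha<\kappa$ and $X\in\cube{\omega}$. By (2), there is a $p$ with $g(p)>\alpha$ whose terms contain only even numbers. Choosing terms alternately, we obtain a $Z\in\cube{X}$ and a subsequence $q$ of $p$ such that
\[
\langle\{2z_0+1\},\,q_0,\,\{2z_1+1\},\,q_1,\dots\rangle\in\mc{R}.
\]
By (3) and (1), $g(\widehat{Z})=g(q)\geq g(p)>\alpha$. So $Z\in\mc{D}_\alpha$.
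\end{proof}

\section{Open Questions}
\label{sec:open}

Corollary \ref{cor:hmw} leaves one additional hypothesis in the theorem of Henle, Mathias and Woodin. The dense open sets relevant there are indexed by $[\kappa]^\lambda$, which need not be well-orderable, so Theorem \ref{thm:main} does not apply to them directly.

\begin{question}
Does Corollary \ref{cor:hmw} hold without $\LU$?
\end{question}

Our proof uses the well-ordering of the indices in several places, most visibly when it selects the least triple $\tau$. We do not know whether a linear ordering would suffice.

\begin{question}
Assume $\RP$. If a nonempty family of dense open subsets of $\cube{\omega}$ is linearly ordered by inclusion, is its intersection dense?
\end{question}

The results above can be applied inside any inner model of $\RP$. A version for pointclasses would need more care, since the subsets of $\kappa$ used in Lemma \ref{lem:thin} are defined by transfinite recursion.

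\begin{question}
Suppose every projective set is Ramsey. Must every projective prewellordering of $\cube{\omega}$ have only countably many classes on some $\cube{H}$?
\end{question}

Finally, the proof of Theorem \ref{thm:other} depends on being able to interleave two members of the space, which is not possible in every topological Ramsey space.

\begin{question}
For which topological Ramsey spaces does the Ramsey property for all subsets imply that the Ramsey null sets are closed under well-ordered unions?
\end{question}

\end{document}
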